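# A short proof of the Ando–Isozaki–Morioka theorem on the Helmholtz equation on perturbed lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ando, Isozaki and Morioka described all solutions of $(H-\lambda)u=0$ in the Agmon–Hörmander space $\mathcal B^*$ on a locally perturbed periodic lattice. They also showed that the S-matrix sends the incoming datum of a solution to its outgoing datum. We give a short, self-contained proof, including the existence of the resolvent limits in the statement. It uses two elementary inequalities, one family of test functions, and the inversion of a finite matrix.

## 1. Previous results and what is new

The theorem proved here is the main theorem of Ando, Isozaki and Morioka [1, Theorem 7.15]. It is the lattice counterpart of the theory of Agmon and Hörmander [4], [9, Chapter XIV], and it belongs to the forward theory used for the inverse problem in [2]. I know of no proof in this generality other than that of [1]. Its scheme, in which a uniqueness theorem for outgoing solutions feeds a compactness argument, is still used for analogous results, for example in [10].

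What is new is the proof. The table shows what it replaces, with the numbering of the arXiv version of [1].

| Task | In [1] | Here |
|---|---|---|
| Free resolvent | Pseudodifferential operators on $\mathcal B,\mathcal B^*$ and wave front sets (§4, Theorem 6.1) | Lemmas 1 and 2 |
| Free solutions | Hörmander's Theorem 7.1.27 and the closed range theorem (Lemma 4.2, §6.2) | A dilated test function |
| Perturbed resolvent | Radiation condition, Hardy's inequality, compactness (Lemmas 7.3–7.6, Theorem 7.7) | An injective square matrix is invertible |
| Perturbed solutions | Closed range theorem and a semiclassical commutator estimate (Lemma 7.14, Theorem 7.15) | A factorization of $H-\lambda$ |
| Uniqueness | Radiation condition | The same test function |

No result of [1], and no other theorem of scattering theory, is used. The proof also gives a rapidly decreasing remainder, unitarity of the S-matrix without wave operators, and a version at embedded eigenvalues, which [1] excludes.

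The individual tools are classical. Lemma 1 is the usual description of the interpolation space $(L^2,H^1)_{1/2,1}$ [6]. Lemma 2 combines the one-dimensional reduction of [4] with Carlson's inequality [7], proved as in Hardy [8]. Rescaling near the energy surface also goes back to [4]. The imaginary-part argument in Step 1 of §5 is Agmon's [3]. Gradient-flow coordinates and finite Green matrices were used for one-band lattice scattering by Bellissard and Schulz-Baldes [5].

## 2. Statement

**Operators.** Let $V_0=\mathbb Z^d\times\{1,\dots,s\}$. We identify a polynomially bounded function $f$ on $V_0$ with its Fourier series $(2\pi)^{-d/2}\sum_n f(n)e^{in\cdot x}$, a $\mathbb C^s$-valued distribution on $\mathbb T^d$. The space $\mathscr S$ of rapidly decreasing functions then becomes $C^\infty(\mathbb T^d;\mathbb C^s)$. The pairing $(u,g)=\sum u\bar g$ is linear in $u$ and extends the $L^2$ inner product.

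Let $H_0$ be multiplication by a Hermitian matrix $H_0(x)$ of trigonometric polynomials. Let $V$ be obtained from $V_0$ by deleting and adding finitely many points, and put $X=V\cup V_0$. Functions and matrices are extended to $X$ by zero. Let $H$ be a Hermitian matrix on $V$ that differs from $H_0$ in finitely many entries. Let $J$ be multiplication by the indicator function of a cofinite subset of $V\cap V_0$. Then
$$K=HJ-JH_0$$
has finitely many nonzero entries.

**Spaces.** Let $f_0$ be the part of $f$ in $\{n=0\}$ and at the added points. For $j\ge1$, let $f_j$ be its part in $\{2^{j-1}\le|n|<2^j\}$. The space $\mathcal B$ and its dual $\mathcal B^*$ have the norms
$$\|f\|_{\mathcal B}=\sum_j2^{j/2}\|f_j\|,\qquad \|u\|_{\mathcal B^*}=\sup_j2^{-j/2}\|u_j\|.$$
Let $\mathcal B_0^*$ be the closure in $\mathcal B^*$ of the finitely supported functions. It contains $\ell^2$. Equivalently, $u\in\mathcal B^*$ when $R^{-1}\sum_{|n|<R}|u(n)|^2$ is bounded for $R>1$, and $u\in\mathcal B_0^*$ when this quantity tends to $0$.

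**The Fermi surface.** Fix $\lambda\in\sigma(H_0)$ and assume
$$\nabla_x\det(H_0(x)-\lambda)\ne0\quad\text{on}\quad M=\{x\in\mathbb T^d:\det(H_0(x)-\lambda)=0\}.\tag{R}$$
For $x\in M$ the eigenvalue $\lambda$ is simple, since otherwise the adjugate matrix, and with it this gradient, would vanish. So near $M$ there is a smooth eigenvalue $\lambda+t(x)$, with smooth eigenprojection $P(x)$, such that $t=0$ and $\nabla t\neq0$ on $M$.

The flow of $\nabla t/|\nabla t|^2$ gives coordinates $(t,y)\in[-t_0,t_0]\times M$ near $M$. In these coordinates
$$dx=\rho(t,y)\,dt\,d\mu(y),\qquad d\mu=\frac{dM}{|\nabla t|},\qquad \rho(0,y)=1,$$
with $\rho$ smooth and positive. Put
$$\mathbf h=\{\phi\in L^2(M,\mu;\mathbb C^s):P\phi=\phi\},\qquad F_0f=(Pf)|_M\quad(f\in\mathscr S).$$
The smooth elements are dense in $\mathbf h$.

Fix a real even $\chi\in C_c^\infty(-t_0,t_0)$ equal to $1$ near $0$. For $\phi\in\mathbf h$ define $A_\pm\phi=\frac1{2\pi i}\frac{\chi(t)^2}{t\mp i0}\otimes\phi(y)$. Explicitly,
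$$(A_\pm\phi,g)=\frac1{2\pi i}\int_M\int\frac{\chi\phi\cdot\overline{\chi\rho g}}{t\mp i0}\,dt\,d\mu,\qquad g\in\mathscr S,\tag{1}$$
where
$$(t\mp i0)^{-1}=\operatorname{p.v.}t^{-1}\pm\pi i\,\delta(t).\tag{2}$$

**Theorem.** *Assume (R), and that $\lambda$ is not an eigenvalue of $H$ in $\ell^2(V)$. Then $F_0:\mathcal B\to\mathbf h$ and $A_\pm:\mathbf h\to\mathcal B^*$ are bounded, and the weak-star limits*
$$R^\pm f=\lim_{\varepsilon\downarrow0}(H-\lambda\mp i\varepsilon)^{-1}f$$
*define bounded operators from $\mathcal B$ to $\mathcal B^*$. Put*
$$F_\pm=F_0(J-K^*R^\pm),\qquad S=1-2\pi i\,F_+KF_0^*.\tag{3}$$

**(i)** $\{u\in\mathcal B^*(V):(H-\lambda)u=0\}=F_-^*\mathbf h=F_+^*\mathbf h$.

**(ii)** *For every $\phi^{in}\in\mathbf h$ there is exactly one pair $(u,\phi^{out})\in\mathcal B^*(V)\times\mathbf h$ such that*
$$(H-\lambda)u=0,\qquad Ju+A_-\phi^{in}-A_+\phi^{out}\in\mathcal B_0^*.\tag{4}$$
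*It is given by $u=F_-^*\phi^{in}$ and $\phi^{out}=S\phi^{in}$.*

**(iii)** *The remainder in (4) lies in $\mathscr S$, and $S$ is unitary.*

**Parts (i) and (ii) contain [1, Theorem 7.15].** After functions are multiplied by $\sqrt{\deg}$, the operators $\widehat H_0,\widehat H,\widehat P_{ext}$ of [1] have the form $H_0,H,J$, by assumption (A-5) there. The energies allowed in [1] are not eigenvalues, and they satisfy (R) by (A-3). Near the piece $M_{\lambda,j}$ of $M$ we have $t=\lambda_j-\lambda$ and $P=P_j$, so $\mathbf h=\mathbf h_\lambda$. Finally $\widehat K_2=K$ and $\widehat K_1=-K^*$, so (3) is exactly the definition of $\widehat{\mathcal F}_\pm(\lambda)$ and $S(\lambda)$ in [1].

The coordinates and cutoff in $A_\pm$ are left implicit in [1]. We check in §6 that (4) does not depend on them. The relation of $S$ to the time-dependent scattering operator is a separate result of [1], which we neither use nor reprove.

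## 3. Two inequalities

For $f\in\mathscr S$ put
$$N(f)=\|f\|^{1/2}\|f\|_{H^1}^{1/2},\qquad \|f\|_{H^1}^2=\sum_n(1+|n|^2)|f(n)|^2=\|f\|^2+\|\nabla_xf\|^2.$$
The first lemma lets us work with $N$ in place of the $\mathcal B$ norm. The advantage is that $N$ can be estimated in any coordinates by the chain rule.

**Lemma 1.** *We have $\|f\|_{\mathcal B}\le CN(f)$ and $N(f_j)\le2^{(j+1)/2}\|f_j\|$. If a distribution $u$ satisfies $|(u,g)|\le cN(g)$ for all $g\in\mathscr S$, then $\|u\|_{\mathcal B^*}\le\sqrt2\,c$.*

*Proof.* On the $j$-th shell, $2^{j-1}\le(1+|n|^2)^{1/2}\le2^{j+1}$. This gives the second inequality. For $f\ne0$ and $r=\|f\|_{H^1}/\|f\|$ it also gives
$$\|f\|_{\mathcal B}\le\sum_{2^j\le r}2^{j/2}\|f\|+\sum_{2^j>r}2^{1-j/2}\|f\|_{H^1}\le CN(f).$$
For the last assertion take $g=u_j$. ∎

**Lemma 2.** *Let $a,b:\mathbb R\times M\to\mathbb C^s$ be measurable, and smooth with compact support in $t$. Put $\nu(a)=\|a\|^{1/2}\|\partial_ta\|^{1/2}$, with norms in $L^2(dt\,d\mu)$. For $z\notin\mathbb R$, and also for $z=\pm i0$,*
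$$\int_M\Big|\int\frac{a\cdot\bar b}{t-z}\,dt\Big|\,d\mu\le2\pi\,\nu(a)\nu(b).$$

*Proof.* First fix $y$, take norms in $t$ alone, and write $a(t)=\int e^{it\tau}\hat a(\tau)\,d\tau$. By Cauchy–Schwarz and Plancherel, for $r>0$,
$$\|\hat a\|_{L^1}^2\le\int\frac{d\tau}{r^2+\tau^2}\int(r^2+\tau^2)|\hat a|^2d\tau=\tfrac12\big(r\|a\|^2+r^{-1}\|a'\|^2\big).$$
Minimizing over $r$ gives $\|\hat a\|_{L^1}^2\le\|a\|\|a'\|$.

For $\operatorname{Im}z>0$ we have $(t-z)^{-1}=i\int_0^\infty e^{-i\tau(t-z)}d\tau$. Hence
$$\Big|\int\frac{a\cdot\bar b}{t-z}\,dt\Big|\le2\pi\big\|\widehat{a\cdot\bar b}\big\|_{L^1}\le2\pi\|\hat a\|_{L^1}\|\hat b\|_{L^1}\le2\pi\big(\|a\|\|a'\|\|b\|\|b'\|\big)^{1/2}.$$
The other values of $z$ follow by conjugation and by taking limits. Now integrate over $M$ and apply Hölder's inequality with four exponents equal to $4$. ∎

## 4. The periodic operator

Write $L_0=H_0-\lambda$ and $G_0(z)=(L_0-z)^{-1}$.

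**Proposition 3.** *Assume (R).*

**(a)** *The maps $A_\pm:\mathbf h\to\mathcal B^*$ and $F_0:\mathcal B\to\mathbf h$ are bounded, and $F_0^*=A_+-A_-$. The weak-star limits $G_0^\pm f=\lim_{\varepsilon\downarrow0}G_0(\pm i\varepsilon)f$ define bounded operators $\mathcal B\to\mathcal B^*$, and $L_0G_0^\pm=1$.*

**(b)** *For $f\in\mathscr S$,*
$$G_0^\pm f-2\pi i\,A_\pm F_0f\in\mathscr S,\qquad\operatorname{Im}(G_0^\pm f,f)=\pm\pi\|F_0f\|^2.$$

**(c)** $\{u\in\mathcal B^*:L_0u=0\}=F_0^*\mathbf h$.

**(d)** *If $A_+\phi_+-A_-\phi_-\in\mathcal B_0^*$, then $\phi_+=\phi_-=0$.*

*Proof.* **(a)** Since $\partial_t$ is a smooth vector field, for $f,g\in\mathscr S$ and $\phi\in\mathbf h$ we have
$$\nu(\chi\rho g)\le CN(g),\qquad\nu(\chi Pf)\le CN(f),\qquad\nu(\chi\phi)\le C\|\phi\|.$$
By (1) and Lemma 2, $|(A_\pm\phi,g)|\le C\|\phi\|N(g)$. So $A_\pm$ is bounded, by Lemma 1. By (2),
$$((A_+-A_-)\phi,g)=(\phi,F_0g).$$
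Hence $F_0$ extends boundedly to $\mathcal B$, with adjoint $A_+-A_-$.

Next, $G_0(z)$ is multiplication by
$$\frac{\chi^2P}{t-z}+Q_z,\qquad Q_z=(H_0(x)-\lambda-z)^{-1}(1-\chi^2P).$$
The matrix $Q_z$ extends smoothly in $(x,z)$ to all small $z$. This is clear away from $M$, and near $M$ it equals $(H_0(x)-\lambda-z+P)^{-1}(1-P)$. Also, $Q_0$ is Hermitian. For $f,g\in\mathscr S$,
$$(G_0(z)f,g)=\int_M\int\frac{\chi Pf\cdot\overline{\chi\rho g}}{t-z}\,dt\,d\mu+(Q_zf,g).\tag{5}$$
Lemmas 2 and 1 give $\|G_0(z)f\|_{\mathcal B^*}\le CN(f)$, uniformly for small nonreal $z$. Applying this to each $f_j$ and summing, we get
$$\|G_0(z)f\|_{\mathcal B^*}\le C\|f\|_{\mathcal B},\qquad f\in\mathcal B.$$
The right side of (5) converges as $z=\pm i\varepsilon\to0$, and $\mathscr S$ is dense in $\mathcal B$. So the limits $G_0^\pm$ exist and are bounded. Taking pointwise limits in $(L_0-z)G_0(z)f=f$ gives $L_0G_0^\pm f=f$.

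**(b)** By (5) and (1),
$$G_0^\pm f-2\pi i\,A_\pm F_0f=\chi(t)^2\,\frac{(Pf)(t,y)-(Pf)(0,y)}{t}+Q_0f,$$
which is smooth. The second formula follows from (5) with $g=f$ and $z=\pm i0$, together with (2).

**The test functions for (c) and (d).** For smooth $\psi\in\mathbf h$, real $\theta\in C_c^\infty(-t_0,t_0)$ and $0<\varepsilon\le1$, put
$$g_\varepsilon=\rho^{-1}\,\theta(t/\varepsilon)\,\psi(y)\in\mathscr S.$$
Then
$$\|g_\varepsilon\|\le C_\theta\,\varepsilon^{1/2}\|\psi\|,\qquad\|g_\varepsilon\|_{H^1}\le C_\theta\,\varepsilon^{-1/2}\|\psi\|+C_{\theta,\psi}\,\varepsilon^{1/2}.$$
The derivatives of $\psi$ enter only the last term. By Lemma 1,
$$\|g_\varepsilon\|\to0,\qquad\limsup_{\varepsilon\to0}\|g_\varepsilon\|_{\mathcal B}\le C_\theta'\|\psi\|.\tag{6}$$

**(c)** Since $F_0L_0=0$ on $\mathscr S$, we have $L_0F_0^*=0$.

Conversely, let $u\in\mathcal B^*$ satisfy $L_0u=0$. If $g\in\mathscr S$ and $F_0g=0$, then $w=G_0^+g\in\mathscr S$ by (b), so $(u,g)=(u,L_0w)=0$. Thus, for $g\in\mathscr S$, the number $(u,g)$ depends only on $F_0g$.

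Take $\psi=F_0g$ and $\theta=\chi$. Then $F_0g_\varepsilon=F_0g$, so $(u,g)=(u,g_\varepsilon)$ for every $\varepsilon$. By (6),
$$|(u,g)|\le C\|u\|_{\mathcal B^*}\|F_0g\|.$$
The Riesz representation theorem gives $\phi\in\mathbf h$ with $(u,g)=(\phi,F_0g)$ for all $g\in\mathscr S$. That is, $u=F_0^*\phi$.

**(d)** Let $u=A_+\phi_+-A_-\phi_-\in\mathcal B_0^*$. By (6), $(v,g_\varepsilon)\to0$ for every finitely supported $v$, and hence for every $v\in\mathcal B_0^*$. On the other hand, (1) and (2) give, for all small $\varepsilon$,
$$2\pi i\,(u,g_\varepsilon)=(\phi_+-\phi_-,\psi)\,\operatorname{p.v.}\!\int\frac{\theta(t)}t\,dt+\pi i\,\theta(0)\,(\phi_++\phi_-,\psi).$$
The right side does not depend on $\varepsilon$, so it is zero. Taking $\theta=\chi$ gives $\phi_++\phi_-=0$. Taking $\theta=t\chi$ gives $\phi_+-\phi_-=0$. ∎

## 5. Proof of the theorem

We put both operators on $X=V\cup V_0$ by letting each act as the identity at its missing points:
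$$L_0=(H_0-\lambda)\oplus1_{X\setminus V_0},\qquad L=(H-\lambda)\oplus1_{X\setminus V}.$$
Proposition 3 remains true on $X$. At the added points $G_0(z)$ acts as $(1-z)^{-1}$, the map $F_0$ ignores them, and $A_\pm\phi$ vanishes there. The solutions of $Lu=0$ are exactly the solutions of $(H-\lambda)u=0$ on $V$, extended by zero.

The matrix $W=L-L_0$ is Hermitian and has finitely many nonzero entries. Its range $E$ is a finite-dimensional space of finitely supported functions. In particular, $W$ turns weak-star convergence into convergence in $E$.

**Step 1. The maps $1+WG_0^\pm$ are invertible on $E$.** Suppose $f\in E$ and $f+WG_0^\pm f=0$. Put $u=G_0^\pm f$. Then $f=-Wu$ and $Lu=f+Wu=0$. The number $(u,f)=-(u,Wu)$ is real, so Proposition 3(b) gives first $F_0f=0$ and then $u\in\mathscr S$. Since $\lambda$ is not an eigenvalue, $u=0$, and so $f=0$. The maps are therefore injective, and hence invertible.

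**Step 2. The resolvent limits.** Let $G(z)=(L-z)^{-1}$ with $z=\pm i\varepsilon$. By Step 1, $1+WG_0(z)$ is invertible on $E$ for small $\varepsilon$, and its inverse converges. Since $(L-z)G_0(z)=1+WG_0(z)$, for $f\in\mathcal B$ we have
$$G(z)f=G_0(z)(f-e_z),\qquad e_z=\big[(1+WG_0(z))|_E\big]^{-1}WG_0(z)f.$$
The vector $e_z$ converges in $E$ to a limit that depends boundedly on $f$. So the weak-star limits $G^\pm:\mathcal B\to\mathcal B^*$ exist and are bounded. Their blocks on $V$ are the operators $R^\pm$.

The usual resolvent identities pass to the limit. They give $(G^\pm f,g)=(f,G^\mp g)$, then $G^\pm Lw=w$ for finitely supported $w$, and finally
$$G^\pm=G_0^\pm-G_0^\pm WG^\pm=G_0^\pm-G^\pm WG_0^\pm.$$
The last line implies
$$(1+G_0^\pm W)^{-1}=1-G^\pm W\quad\text{on }\mathcal B^*.\tag{7}$$

**Step 3. Proof of (i).** The matrix $D=1-J$ has finitely many nonzero entries, and
$$K=LJ-JL_0=W-LD+DL_0.$$
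Since $L_0F_0^*=0$, we have $KF_0^*=(W-LD)F_0^*$. Since $G^\pm LD=D$, definition (3) gives
$$F_\mp^*=(J-G^\pm K)F_0^*=(1-G^\pm W)F_0^*.\tag{8}$$
Now factor
$$L=L_0(1+G_0^\pm W)\quad\text{on }\mathcal B^*.$$
By (7), Proposition 3(c) and (8), the kernel of $L$ in $\mathcal B^*$ is $(1-G^\pm W)F_0^*\mathbf h=F_\mp^*\mathbf h$.

**Step 4. Proof of (ii).** By (i), $LF_+^*=0$, so $F_+LD=0$. Together with (8) and its adjoint, this gives
$$F_+KF_0^*=F_+WF_0^*=F_0(1-WG^+)WF_0^*=F_0WF_-^*.$$
Given $\phi\in\mathbf h$, put $u=F_-^*\phi$ and $f=-Wu$. By (7), (8) and the last formula,
$$u=F_0^*\phi+G_0^+f,\qquad S\phi=\phi+2\pi i\,F_0f.\tag{9}$$
Proposition 3(a) and (b) now give
$$Ju\equiv u\equiv(A_+-A_-)\phi+2\pi i\,A_+F_0f=A_+S\phi-A_-\phi\pmod{\mathscr S}.\tag{10}$$
This proves existence in (ii), with remainder in $\mathscr S$.

For uniqueness, let $(u,\phi^{out})$ satisfy (4). By (i), $u=F_-^*\phi$ for some $\phi\in\mathbf h$. Comparing (4) with (10), we find
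$$A_+(S\phi-\phi^{out})-A_-(\phi-\phi^{in})\in\mathcal B_0^*.$$
By Proposition 3(d), $\phi=\phi^{in}$ and $\phi^{out}=S\phi^{in}$.

**Step 5. Proof of (iii).** Only unitarity remains. By (9) and Proposition 3(b),
$$\|\phi+2\pi iF_0f\|^2-\|\phi\|^2=4\pi\big(\operatorname{Im}(\phi,F_0f)+\pi\|F_0f\|^2\big)=4\pi\operatorname{Im}(u,f)=0,\tag{11}$$
because $(u,f)=-(u,Wu)$ is real. So $S$ is an isometry. Since $S-1$ has finite rank, $S$ is also onto. ∎

## 6. Two complements

### The choices in $A_\pm$ do not matter

Let $A_\pm':\mathbf h\to\mathcal B^*$ be bounded. Suppose that for each smooth $\phi$, the distribution $2\pi iA'_\pm\phi$ equals $\Phi/(t\mp i0)$ up to an $L^2$ function, where $\Phi$ is some smooth extension of $\phi$ supported near $M$.

This covers the definitions of $(t\mp i0)^{-1}\otimes\phi$ by arbitrary local coordinates $(t,y')$, cutoffs and a partition of unity, with or without an extra factor $P(x)$. Their boundedness follows from Lemmas 1 and 2 in each chart, exactly as in Proposition 3(a).

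Two smooth extensions of $\phi$ differ by $t$ times a smooth function. Hence $(A_\pm'-A_\pm)\phi\in L^2$ for smooth $\phi$. By density, $(A'_\pm-A_\pm)\mathbf h\subset\mathcal B_0^*$. So condition (4) is the same for $A'_\pm$ as for $A_\pm$.

### Embedded eigenvalues

**Proposition 4.** *Assume only (R). For every $\phi^{in}\in\mathbf h$, problem (4) has a solution. The datum $\phi^{out}$ is unique, $u$ is unique modulo the $\ell^2$ kernel of $H-\lambda$, and the map $\phi^{in}\mapsto\phi^{out}$ is unitary.*

*Proof.* By Proposition 3(c) and the factorization of $L$, the solutions of $Lu=0$ in $\mathcal B^*$ are exactly the functions
$$u=F_0^*\phi+G_0^+f\quad\text{with}\quad\phi\in\mathbf h,\quad f\in E,\quad(1+WG_0^+)f=-WF_0^*\phi.$$

The last equation is solvable for every $\phi$. Indeed, let $e\in E$ be orthogonal to $(1+WG_0^+)E$, and put $g=We$. Then $e+G_0^-g$ is orthogonal to $E$, which means $g+WG_0^-g=0$. As in Step 1, this forces $F_0g=0$. Hence $(WF_0^*\phi,e)=(\phi,F_0g)=0$.

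The computation in (10) and Proposition 3(d) show that such a $u$ satisfies (4) exactly for $\phi^{in}=\phi$ and $\phi^{out}=\phi+2\pi iF_0f$, with remainder in $\mathscr S$. The computation in (11) gives $\|\phi^{out}\|=\|\phi^{in}\|$.

In particular, $\phi^{in}=0$ implies $\phi^{out}=0$ and $u\in\mathscr S$. Conversely, adding an $\ell^2$ eigenfunction to $u$ preserves (4). This proves the uniqueness assertions. The map $\phi^{in}\mapsto\phi^{out}$ is a linear isometry that differs from the identity by an operator with range in $F_0E$, so it is unitary. ∎
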